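\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\dfn}[1]{\textit{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Optimal geometric representations of linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangular representation of a linear code $\C$ is a two dimensional simplicial complex whose cycle space is mapped bijectively onto $\C$ by puncturing. Rytíř proved that codes over prime fields have such representations. We determine their optimal size: every code of length $n$ over $GF(p)$ has one with at most $(\frac14+o(1))n^2/\log_p n$ triangles, and the constant $\frac14$ is best possible. We also represent every code over a prime field in $\mathbb{R}^4$ so that the cycle space is just a signed repetition of the code. For each code, the number of repetitions is optimal up to an absolute constant factor. We give an application to the Potts model with any number of states.

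In the opposite direction, we address Loebl's question of which binary codes are cycle spaces of simplicial complexes. We prove that recognizing them is NP-complete.
\end{abstract}

2020 MSC: 05E45, 94B05, 05B35, 68Q17

\section{Introduction}
This paper asks how economically a linear code can be represented by a simplicial complex. Loebl asked which binary codes are cycle spaces of simplicial complexes; see~\cite{rytir}. Rytíř~\cite{rytir2,rytir} left that question open and solved a relaxed problem. He showed that a code over a prime field becomes a cycle space once auxiliary coordinates are added, and that over $GF(p)$ its weight enumerator can be recovered by reducing exponents modulo a suitable integer. We find the least size of such a representation, we show that plain repetitions can replace the auxiliary coordinates, and we determine the complexity of Loebl's question.

We first fix the terminology. A \dfn{code} of length $n$ over a field $\mathbb{F}$ is a subspace $\C\subseteq\mathbb{F}^n$. The \dfn{weight} $w(c)$ counts the non-zero entries of $c$, and a finite code has the \dfn{weight enumerator} $W_\C(x)=\sum_{c\in\C}x^{w(c)}$. The \dfn{cycle space} $\ker\Delta$ of a finite $d$-dimensional simplicial complex $\Delta$ is the kernel of the $0/1$ incidence matrix between its $(d-1)$-simplices and its $d$-simplices. As in~\cite{rytir}, this matrix carries no signs. Its kernel makes sense over any abelian group. A \dfn{triangular configuration} is a complex of dimension two. The \dfn{degree} $\deg e$ of an edge is the number of triangles containing it.

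A \dfn{triangular representation} of $\C$ is a triangular configuration $\Delta$ with $n$ distinguished triangles, such that restriction to them is a bijection $\ker\Delta\to\C$. Restriction preserves inclusion of supports, so the inverse bijection takes minimal codewords to minimal codewords. Thus this is the notion of~\cite{rytir}. We write $\tau(\C)$ for the least number of triangles in a triangular representation.

For $\mathbf N=(N_1,\dots,N_n)$, the \dfn{signed repetition} $\C^{[\mathbf N]}$ is obtained by replacing each entry $c^i$ of each codeword by $N_i$ copies of the pair $(c^i,-c^i)$. We write $\C^{[N]}$ if all $N_i$ equal $N$. The \dfn{norm} of an integer vector is the sum of the absolute values of its entries. Logarithms without a subscript are binary.

\subsection{Motivation}
The Ising partition function of a graph is essentially the weight enumerator of its cycle space. Galluccio and Loebl~\cite{gl} expressed it by $4^g$ Pfaffians, where $g$ is the genus of the graph. A similar theory for other codes needs complexes that are small and close to the code.

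Rytíř~\cite{rytir} proved that a code is triangular representable exactly when it has a basis whose vectors have entries in cyclic additive subgroups. After rescaling the basis, this says that the code is the kernel of an integer matrix. His construction uses a tunnel for each non-zero entry of the basis, so a typical code needs at least of order $n^2$ triangles. For binary codes he later found representations in $\mathbb{R}^4$, and proved that only cut spaces of graphs have them in $\mathbb{R}^3$~\cite{rytir3}.

For the signed boundary operator there is an older theorem of Reid, proved by Cordovil~\cite{cordovil}: a matroid representable over a prime field has a series extension which is the matroid of a two dimensional complex. Ding, Kyng, Probst Gutenberg and Zhang~\cite{dkpz} encode real linear systems in boundary operators, with size nearly linear in the number of non-zero coefficients. Concerning Loebl's question, Todd~\cite{todd} gave necessary and sufficient conditions for a matroid to be binary simplicial, and Tutte~\cite{tutte} recognized cycle spaces of graphs in polynomial time.

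\subsection{Main results}
\begin{thm}\label{thm:size}
Fix a prime $p$ and $\varepsilon>0$. Consider codes over $GF(p)$ of length $n\ge3$ and dimension $k$, $0<k<n$, and put $P=k(n-k)$.
\begin{enumerate}
\item[(a)] There is $K=K(p,\varepsilon)$ such that every such code satisfies
$$\tau(\C)\le(2+\varepsilon)\frac{P}{\log_pP}+Kn.$$
\item[(b)] If $n\to\infty$ and $\min\{k,n-k\}/\log n\to\infty$, then all but a fraction $o(1)$ of these codes satisfy
$$\tau(\C)\ge(2-\varepsilon)\frac{P}{\log_pP}.$$
\end{enumerate}
In particular, the maximum of $\tau(\C)$ over codes of length $n$ is $(\frac14+o(1))n^2/\log_pn$.
\end{thm}

Outside the range of (b), the bound in (a) is $O(n)$, which matches the trivial bound $\tau(\C)\ge n$ up to a constant. The next theorem gives larger representations in which every triangle carries a coordinate of the code.

\begin{thm}\label{thm:rep}
\begin{enumerate}
\item[(a)] Let $H$ be an integer matrix whose $i$-th column has norm at most $\nu_i$, where $\nu_i$ is a positive integer, and let $N_i\ge200\nu_i$ for $i=1,\dots,n$. There is a triangular configuration $\Delta$ in $\mathbb{R}^4$ such that $\ker\Delta=(\ker H)^{[\mathbf N]}$ over every abelian group.
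\item[(b)] Let $\C$ be a code and let all $N_i\ge1$. If $\C^{[\mathbf N]}$ is the cycle space of a $d$-dimensional complex, then $\C=\ker H$ for an integer matrix $H$ whose $i$-th column has norm at most $2(d+1)N_i$.
\end{enumerate}
\end{thm}

For a triangular representable code, let $\kappa(\C)$ be the least positive integer such that $\C$ is the kernel of an integer matrix with all column norms at most $\kappa(\C)$.

\begin{cor}\label{cor:weight}
The code $\C^{[N]}$ is the cycle space of a triangular configuration $\Delta$ for every $N\ge200\kappa(\C)$, and for no positive $N<\kappa(\C)/6$. For finite $\C$ we then have
$$W_{\ker\Delta}(x)=W_\C(x^{2N}).$$
\end{cor}

The existence of some representation by repetitions is close to the Reid--Cordovil theorem. What Theorem~\ref{thm:rep} adds is the freely prescribed multiplicities, their optimal order, and the embedding in $\mathbb{R}^4$ for all coefficients. By~\cite{rytir3}, the dimension four cannot be lowered. We have not optimized the constant $200$.

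We now turn to Loebl's question. It has a simple answer when coordinates are repeated often, and a negative algorithmic answer in general.

\begin{thm}\label{thm:even}
Let $\C$ be a binary code with a parity check matrix whose $i$-th column has $\nu_i$ ones. Repeat the $i$-th coordinate $m_i\ge11\nu_i+15$ times, for every $i$. The resulting code is the cycle space of a triangular configuration if and only if all its codewords have even weight.
\end{thm}

\begin{thm}\label{thm:np}
Fix a prime $p$. It is NP-complete to decide whether a code over $GF(p)$, given by a generator matrix, is the cycle space of a simplicial complex. The same holds for cycle spaces of triangular configurations.
\end{thm}

\subsection{Potts model}
Let $G=(V,E)$ be a connected graph with positive integer edge weights of total weight $w_0$. The Potts partition function is $Z_q(G,x)=\sum_{s:V\to\mathbb{Z}_q}x^{h(s)}$, where $h(s)$ is the total weight of the edges $uv$ with $s(u)=s(v)$. In~\cite{rytir} it was expressed by a triangular configuration for each prime $q$. One configuration suffices for all $q$.

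\begin{cor}\label{cor:potts}
There are a triangular configuration $\Delta$ in $\mathbb{R}^4$ and a positive integer $N$ such that, for every integer $q\ge2$ and with $\ker\Delta$ taken over $\mathbb{Z}_q$,
$$Z_q(G,x^{2N})=q\,x^{2Nw_0}\,W_{\ker\Delta}(x^{-1}).$$
\end{cor}

\section{Triangular representations by repetitions}\label{sec:rep}
We use a punctured sphere for each variable and an empty triangle for each equation, as in~\cite{dkpz}. The spheres are placed in different pages of a book.

\subsection{Triangular configuration $K_M$}
Let $M$ be a $0/1$ matrix. In the plane, choose a triangle $D$ and pairwise disjoint triangles $D_j$ in its interior, one for each row $j$ of $M$. Take all vertices in general position. For a set $J$ of rows, the surface $S_J\subseteq\mathbb{R}^2\times[0,\infty)$ consists of three parts.
\begin{itemize}
\item The floor is $D$ with the interiors of $D_j$, $j\in J$, removed, lifted to height $1$. We triangulate it without new vertices, using $5|J|+1$ triangles.
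\item The roof is the cone over $\partial D\times\{1\}$ from a point at height $2$ above the interior of $D$. It has three triangles.
\item The walls are $\partial D_j\times[0,1]$ for $j\in J$, with six triangles each.
\end{itemize}
So $S_J$ is a sphere with $|J|$ holes, and it has $11|J|+4$ triangles. We orient it as part of the boundary of the solid formed by the pyramid and the prisms $D_j\times[0,1]$. The orientation induced on $\partial D_j\times\{0\}$ does not depend on $J$.

Write $\mathbb{R}^4=\mathbb{R}^2\times\mathbb{R}^2$ and choose distinct rays $\rho_i$ from the origin of the second factor, one for each column $i$. The half-spaces $\mathbb{R}^2\times\rho_i$ meet only in the \dfn{spine} $\mathbb{R}^2\times\{0\}$. In the $i$-th half-space we place the surface $S_i:=S_J$, where $J$ is the support of column $i$. The union $K_M$ of these surfaces is a triangular configuration in $\mathbb{R}^4$.

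\subsection{Triangular configuration $\Delta_M$}
Let $\Delta_M$ be the barycentric subdivision of $K_M$. Each of its triangles has an ordered vertex set: a vertex, the midpoint of an edge, and the centre of a triangle of $K_M$. We give it the sign $+$ if this order agrees with the orientation of its surface, and $-$ otherwise. Each triangle of $K_M$ yields three triangles of each sign.

\begin{prop}\label{prop:book}
Over any abelian group, $\ker\Delta_M$ consists of the vectors obtained from some $x\in\ker M$ by putting $x^i$ on the positive and $-x^i$ on the negative triangles of $S_i$. Over $GF(2)$, $\ker K_M$ consists of the vectors obtained from some $x\in\ker M$ by putting $x^i$ on all triangles of $S_i$.
\end{prop}
\begin{proof}
An edge of $\Delta_M$ outside the spine lies in exactly two triangles. They belong to one surface and have opposite signs. Each surface is connected across such edges. Hence their equations say exactly that the vector has the stated form for some $x$.

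An edge in $\partial D_j\times\{0\}$ lies in one triangle of each $S_i$ with $M_{ji}=1$. These triangles have a common sign, because the induced orientations agree. So its equation is $\sum_iM_{ji}x^i=0$. For $K_M$ over $GF(2)$ the same argument applies without signs.
\end{proof}

\subsection{Subdivisions}\label{sec:sub}
We adjust the numbers of triangles by two subdivisions from~\cite{rytir}. Step A subdivides a triangle into the seven other faces of an octahedron. Step B cuts an edge outside the spine into three segments and joins the new vertices to the two opposite vertices.

In both steps, a new triangle containing an old uncut edge keeps the old sign, and the other signs alternate across edges. Therefore Proposition~\ref{prop:book} remains valid. Step A adds three triangles of each sign, and step B adds two. Neither changes the underlying subset of $\mathbb{R}^4$.

\subsection{Proofs of Theorems~\ref{thm:rep} and~\ref{thm:even}}
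\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(a) Replace the variable $c^i$ by $x_{i,1},\dots,x_{i,2\nu_i}$, with the equations $x_{i,l}+x_{i,l+1}=0$ for $1\le l<2\nu_i$. The odd-indexed variables then equal $c^i$ and the even-indexed ones equal $-c^i$. Write every term $H_{ji}c^i$ as a sum of $|H_{ji}|$ distinct variables of the appropriate parity. This gives a $0/1$ matrix $M$ in which the $2\nu_i$ columns belonging to $i$ have at most $5\nu_i-2$ ones in total.

The corresponding surfaces of $K_M$ have at most $11(5\nu_i-2)+8\nu_i=63\nu_i-22$ triangles. By Proposition~\ref{prop:book}, $\ker\Delta_M=(\ker H)^{[\mathbf N']}$ with $N_i'\le189\nu_i-66$. Since $N_i-N_i'\ge2$, this difference is a sum of twos and threes. Steps A and B finish the construction.

(b) Each $d$-simplex corresponds to a copy of some $c^i$ or $-c^i$. For a $(d-1)$-simplex $f$, let $H_{fi}$ be the number of copies of $c^i$ containing $f$ minus the number of copies of $-c^i$ containing $f$. For any $c\in\mathbb{F}^n$, the signed repetition of $c$ is in the cycle space exactly when $Hc=0$. Hence $\C=\ker H$. Each of the $2N_i$ simplices belonging to $i$ has $d+1$ facets, which gives the bound.
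\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Over $GF(2)$, the rows of the incidence matrix of a triangular configuration sum to the all-one vector. So even weights are necessary.

Conversely, if all weights are even, then $(m_i\bmod2)_i\in\C^\perp$. The vector $(\nu_i\bmod2)_i$ is the sum of the parity checks, so it also lies in $\C^\perp$. Append the row $(m_i+\nu_i\bmod2)_i$ to the parity check matrix and call the result $M$. Its column $i$ has $\nu_i'\le\nu_i+1$ ones, and $\nu_i'\equiv m_i\pmod2$. So the number $11\nu_i'+4$ of triangles of $S_i$ in $K_M$ is at most $m_i$ and has the same parity. Inserting a vertex into a triangle adds two triangles and preserves Proposition~\ref{prop:book} for $K_M$. We do this until $S_i$ has $m_i$ triangles.
\end{proof}

\subsection{Weight enumerator}
Corollary~\ref{cor:weight} is immediate from Theorem~\ref{thm:rep}, because passing to $\C^{[N]}$ multiplies every weight by $2N$.

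\begin{proof}[Proof of Corollary~\ref{cor:potts}]
Orient $G$, and let $H$ be the signed matrix of the fundamental cycles of a spanning tree. The map $s\mapsto(s(v)-s(u))_{uv\in E}$ is $q$-to-one onto the kernel of $H$ over $\mathbb{Z}_q$. The support of the image of $s$ has total edge weight $w_0-h(s)$. Apply Theorem~\ref{thm:rep}(a) with $N=200(|E|+1)$ and with $N_e$ equal to $N$ times the weight of $e$. The cycle corresponding to $s$ has $2N(w_0-h(s))$ non-zero entries, and the formula follows.
\end{proof}

\section{Small triangular representations}
We first realize a sparse linear system with about two triangles per non-zero coefficient. Then we describe every code by a sufficiently sparse system.

\subsection{Cones over cycles}
\begin{prop}\label{prop:cones}
Let $M$ be a $0/1$ matrix with $R$ rows, $Q$ columns and $W$ ones, and let $\ell$ be a positive integer. Over any field,
$$\tau(\ker M)\le2W+O(W/\ell+Q+\ell^6R),$$
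with an absolute implied constant.
\end{prop}
\begin{proof}
We proceed in three steps.

Step 1. Put each row into one of $\ell^3$ groups, independently and uniformly at random. Cut the support of each column into blocks of size at most $\ell$, using at most $W/\ell+Q$ blocks in total. An empty support counts as one block. If a block has two rows in the same group, break it into singletons. This has probability at most $1/(2\ell)$. Hence, for some choice of groups, we obtain $B\le2W/\ell+Q$ blocks, each with its rows in distinct groups.

If column $i$ has $b$ blocks, replace its variable by $x_{i,1},\dots,x_{i,2b}$. Add \dfn{new rows} $x_{i,l}+x_{i,l+1}=0$, and give one block to each odd-indexed variable. The resulting matrix $M'$ has $2B$ columns, all non-zero, and at most $W+4B$ ones. Restriction to the variables $x_{i,1}$ is a bijection $\ker M'\to\ker M$.

Step 2. We construct a bipartite graph, writing $a$'s for the vertices on one side and $b$'s for those on the other. Each group receives its own $\lceil\sqrt R\rceil$ vertices on each side, and its rows are assigned to distinct edges between them. Each new row is assigned to an edge on two fresh vertices. Call all these \dfn{row edges}. Add two more vertices $a_0,b_0$.

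The rows of a column of $M'$ form a matching $a_1b_1,\dots,a_jb_j$ with $j\ge1$. To this column we assign the cycle
$$a_0\,b_0\,a_1\,b_1\cdots a_j\,b_j\,a_0.$$
Its edges $b_la_{l+1}$, $1\le l<j$, are called \dfn{connectors}. A connector is not a row edge, because its ends belong neither to one group nor to one new row. To each distinct connector $ab$ we assign the additional cycle $a_0b_0aba_0$.

Step 3. Let $\Delta$ be the union of cones over all these cycles, each with its own apex. The edges at an apex have degree two. Their equations say that the cone has a single parameter $x$: its triangles carry $x$ over the edges traversed from an $a$ to a $b$, and $-x$ over the others. The equations of the row edges are the rows of $M'$. The equation of a connector determines the parameter of its additional cone uniquely.

The remaining equations follow from these. Indeed, let $\sigma(e)$ be the sum of the values of the triangles at an edge $e$ of the graph. Every cone contributes $x-x$ or nothing at a vertex $v$ of the graph, so $\sum_{e\ni v}\sigma(e)=0$. For $v\ne a_0,b_0$, at most one edge at $v$ is neither a row edge nor a connector, so $\sigma$ vanishes on it too. Finally $\sigma(a_0b_0)=0$, by taking $v=a_0$. Thus $\Delta$ represents $\ker M'$, and hence $\ker M$.

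The cones of the columns have at most $2(W+4B)+4B$ triangles. There are at most $(\ell^3\lceil\sqrt R\rceil)^2$ connectors between groups and at most $8B$ others. Each costs four triangles.
\end{proof}

\subsection{Networks}
A \dfn{network} for a matrix $S$ over $GF(p)$ is an acyclic directed graph with a source (input) for each column and a sink (output) for each row, all distinct, such that the number of paths from input $j$ to output $i$ is $S_{ij}$ modulo $p$. Equivalently, if the inputs carry $x$ and every other vertex carries the sum of its predecessors, then the outputs carry $Sx$. Reversing all arcs gives a network for $S^T$.

The bound on arcs below is a form of the theorem of Lupanov, Nechiporuk and Pippenger~\cite{lupanov,nechiporuk,pippenger}, and the method is theirs. We include a proof because we also need few vertices.

\begin{prop}\label{prop:net}
Fix $p$ and an integer $J\ge2$, and let $P=kr\to\infty$. Every $r\times k$ matrix over $GF(p)$ has a network with at most $(1+2^{1-J}+o(1))P/\log_pP+O(k+r)$ arcs and $o(P/\log P)+O(k+r)$ vertices.
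\end{prop}
\begin{proof}
By transposition, assume $k=P^\alpha$ with $\alpha\le1/2$. Put $\theta=1/(2^J+2)$ and $s=\lfloor\theta\log_pP\rfloor$. Split the inputs into $\lceil k/s\rceil$ groups of size at most $s$, and compute all linear forms on each group. Using $p-1$ relay vertices per input, this takes at most $P^{\alpha+\theta+o(1)}=o(P/\log P)$ arcs and vertices. Each output is a sum of one form from each group. So it remains to find a network for a $0/1$ matrix $S_0$ with $a_0=r$ rows, $b_0=\lceil k/s\rceil p^s$ columns (after padding) and at most $W_0=r\lceil k/s\rceil$ ones.

We define a \dfn{row step} on an $a\times b$ matrix $S$ with entries $0,1$ and at most $W$ ones. Put $g=\lceil(ab/W)\log P\rceil$ and split the rows into $\lceil a/g\rceil$ groups of size at most $g$. In each column, pair up the ones within each group. At most $b\lceil a/g\rceil\le W/\log P+b$ ones are left over. Record the pairs in a $0/1$ matrix $S'$ with a row for every pair of rows in a common group, padded with zero rows to size $ag\times b$. It has at most $W/2$ ones.

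A network for $S'$ extends to one for $S$. We add $a$ new outputs, at most two arcs from each old output, and one arc for each leftover one. A \dfn{column step} is the transposed operation.

We perform $J$ steps, numbered $j=0,\dots,J-1$. They give $a_j\times b_j$ matrices $S_j$ with at most $W_j=W_0/2^j$ ones. Let $g_j$ be the group size in step $j$, and let $d_j=a_jb_j/W_j$. Then $d_0=p^s$ and $d_{j+1}=2d_jg_j$, so $g_j=P^{2^j\theta+o(1)}$.

Put $t=\max\{0,\lfloor\alpha/\theta-1/2\rfloor\}$, so that $\alpha/\theta-3/2<t<2^J$. Let step $j$ be a row step exactly when $2^j$ occurs in the binary expansion of $t$. If $t=0$, then $a_J=r$. Otherwise
$$a_J=P^{1-\alpha+t\theta+o(1)}\le P^{1-\theta/2+o(1)}.$$
In both cases
$$b_J\le P^{\alpha+\theta+(2^J-1-t)\theta+o(1)}\le P^{1-\theta/2+o(1)}.$$
Hence all the steps together cost $o(P/\log P)+O(r)$ arcs and vertices. Finally, $S_J$ has a network with $a_J+b_J$ vertices and one arc for each of its ones. The number of these is at most $(P/s+r)/2^J\le(1+2^{1-J}+o(1))P/\log_pP+r$.
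\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}(a)}
After permuting coordinates, $\C=\{(x,Sx)\}$ for an $(n-k)\times k$ matrix $S$. Take a network for $S$ from Proposition~\ref{prop:net}, with $W$ arcs and $V$ vertices. Introduce a variable $z_u$ for each vertex $u$. If $u$ is not an input, add a variable $z_u'$ and the equations
$$z_u+z_u'=0,\qquad z_u'+\sum_{v\to u}z_v=0.$$
Restriction to the inputs and outputs maps the solutions bijectively onto $\C$. The matrix $M$ of the system has at most $2V$ rows, at most $2V$ columns and at most $W+3V$ ones. By Proposition~\ref{prop:cones},
$$\tau(\C)\le(2+O(1/\ell))W+O(\ell^6V).$$
Choosing $\ell$ and $J$ large in terms of $\varepsilon$ gives the claim for large $n$. The finitely many remaining codes are absorbed into $K$.\qed

\medskip
Applying Theorem~\ref{thm:rep}(a) to $M$ instead gives a representation in $\mathbb{R}^4$ with $O_p(P/\log P+n)$ triangles. We do not know whether the constant $2$ can be attained in $\mathbb{R}^4$.

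\section{Non-representability by small configurations}
A configuration is \dfn{closed} if it is a union of triangles and every edge has degree at least two. The \dfn{link} $L_y$ of a vertex $y$ is the graph whose vertices are the edges at $y$ and whose edges are the triangles at $y$. The lower bound rests on the following count.

\begin{prop}\label{prop:count}
Up to isomorphism, there are at most $2^{(m/2)\log m+O(m\log\log m)}$ closed triangular configurations with $m$ triangles and connected links.
\end{prop}

For triangulated surfaces, a bound with the same leading term appears in Dotterrer, Guth and Kahle~\cite{dgk}. Here edges may have any degree. The proof is given in Section~\ref{sec:count}, after two lemmas.

\subsection{A potential for links}
Let $L$ be a graph of minimum degree at least two, possibly empty, with vertex weights $\omega\ge0$. Define
$$\varphi(L)=\sum_{z}\omega(z)(\deg_Lz-2)+\sum_{B}\min_{z\in B}\omega(z),$$
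where $B$ runs over the components. Join two edges of $L$ if they share a vertex of degree two, and call the resulting connected classes \dfn{threads}. A thread is either a component that is a cycle, or a path whose ends have degree at least three. The two ends may coincide.

\begin{lem}\label{lem:phi}
Let $L'\subseteq L$ have minimum degree at least two. Then $\varphi(L')\le\varphi(L)$. Suppose further that $L'$ omits an edge of a thread $T$ whose vertices all have weight at least $a$. Then $\varphi(L)-\varphi(L')\ge a$. If $T$ is a single edge and not a bridge, the difference is at least $2a$.
\end{lem}
\begin{proof}
A component of $L'$ that is not a component of $L$ contains a vertex $z$ whose degree has dropped. Its minimum weight is at most $\omega(z)(\deg_Lz-\deg_{L'}z)$. Hence
\begin{equation}\label{eq:mono}
\varphi(L)-\varphi(L')\ge\sum_{z\notin L'}\omega(z)(\deg_Lz-2)+\sum_{B}\min_{z\in B}\omega(z),
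\end{equation}
where $B$ runs over the components of $L$ disjoint from $L'$. This proves the first claim.

If $L'$ omits one edge of $T$, it omits all of them. If $T$ is a component, use~\eqref{eq:mono}. If both ends of $T$ are one vertex of degree three, that vertex is not in $L'$, and we use~\eqref{eq:mono} again.

Otherwise, deleting the edges and inner vertices of $T$ leaves a graph of minimum degree at least two that contains $L'$. By the first claim we may assume that it equals $L'$. Let $u,v$ be the ends of $T$. The first sum in $\varphi$ falls by $\omega(u)+\omega(v)$. The component $B$ of $T$ is replaced by the components of $u$ and $v$, which may coincide.

If the minimum weight of $B$ is attained at an inner vertex of $T$, it is at least $a$. The new minima sum to at most $\omega(u)+\omega(v)$, so $\varphi$ falls by at least $a$. If not, it is attained in one of the new components, say that of $u$. The second sum then rises by at most $\omega(v)$, and it does not rise if $B$ stays connected. The remaining claims follow.
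\end{proof}

\subsection{Removing triangles}
We remove the triangles of a configuration one at a time, marking an edge $e(t)$ of each removed triangle $t$. We call $t$ \dfn{free} if no other remaining triangle contains $e(t)$, and \dfn{forced} otherwise.

\begin{lem}\label{lem:remove}
Let $\Delta$ be closed with connected links, and let $\omega\ge0$ be weights on its edges. Let $\mu(y)$ be the least weight of an edge at $y$. All triangles can be removed so that
$$\sum_{t\text{ forced}}\omega(e(t))\le\frac12\sum_e\omega(e)(\deg e-2)+\frac14\sum_y\mu(y).$$
\end{lem}
\begin{proof}
For a closed subconfiguration $K$, put $\Phi(K)=\frac14\sum_y\varphi(L_y(K))$. Then $\Phi\ge0$, and the right-hand side is $\Phi(\Delta)$.

We remove a free triangle whenever possible. Otherwise the remaining triangles form a closed configuration $K$. Call a triangle of $K$ \dfn{good} if it has an edge of degree two in $K$, or if it is not a bridge in at least one of its three links. Good triangles exist, since every link contains a cycle. Let $a$ be the least weight of an edge of a good triangle. Remove a good triangle $t$ with a marked edge of weight $a$. Let $K'$ be the next closed configuration reached, possibly empty. It suffices to show $\Phi(K)-\Phi(K')\ge a$.

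In any link, the thread through a good triangle consists of good triangles. So all its vertices have weight at least $a$. Suppose $t$ shares an edge of degree two with $t'$. Then $t'$ is good and is not in $K'$. By Lemma~\ref{lem:phi}, $\varphi$ falls by at least $a$ at each of the four vertices of $t\cup t'$.

If there is no such $t'$, then $t$ is a thread by itself in each of its three links, and in one of them it is not a bridge. So $\varphi$ falls by at least $2a$, $a$ and $a$ at the vertices of $t$. In both cases it rises nowhere.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}\label{sec:count}
We describe such a configuration $\Delta$ by a short binary string. Put $\Lambda=\lceil\log3m\rceil$. A vertex $v$ lying in $d(v)$ triangles has \dfn{type} $\delta(v)=\lfloor\log d(v)\rfloor$. There are at most $2^{\Lambda-i}$ vertices of type $i$, and fewer than $2^{\delta(v)+1}$ edges at $v$. In total there are at most $m$ vertices and $3m/2$ edges. Apply Lemma~\ref{lem:remove} with
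$$\omega(uv)=\max\{0,\Lambda-\delta(u)-\delta(v)\}.$$

An edge is a \dfn{seed} if it is not marked by a free triangle. No edge is marked by two free triangles. Moreover,
\begin{itemize}
\item[($*$)] each edge $f\ne e(t)$ of a triangle $t$ is a seed, or is marked by a free triangle removed after $t$.
\end{itemize}
Applying ($*$) to the last removed triangle at a vertex shows that every vertex lies on a seed. The description has three parts.

\emph{Part 1.} Choose a spanning forest $F$ of the graph of seeds, with no isolated vertices. Describe it as an unlabelled ordered rooted forest, together with the types of its vertices. This takes $O(m\log\Lambda)$ bits. Number the vertices of each type in order of traversal. From now on, $v$ can be named in $\Lambda-\delta(v)+O(\log\Lambda)$ bits.

Charge each non-root vertex to the edge to its parent, and each root to an edge to a child. Every edge is charged at most twice, so
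\begin{equation}\label{eq:forest}
\sum_{e\in F}\omega(e)\ge\frac12\sum_y\mu(y).
\end{equation}

\emph{Part 2.} Let $s_{ij}$ be the number of seeds outside $F$ with ends of types $i\le j$. We give these numbers, and then the seeds themselves. There are at most $(3\cdot2^{2\Lambda-i-j}/s_{ij})^{s_{ij}}$ choices for each pair of types. Since $\sum s_{ij}\le2^\Lambda$ and there are at most $\Lambda^2$ pairs, concavity gives $\sum s_{ij}\log(3\cdot2^\Lambda/s_{ij})=O(m\log\Lambda)$. So this part takes
$$\sum_{e\text{ seed},\ e\notin F}\omega(e)+O(m\log\Lambda)$$
bits.

\emph{Part 3.} The decoder keeps a list of edges, initially the seeds, and processes it in order. For each processed edge, the description supplies some triangles containing it, followed by a stop symbol. Their unlisted edges are appended to the list. For $t=xuv$ with $e(t)=uv$, put
$$c(t)=\min\{\delta(x),\ \Lambda-\delta(u),\ \Lambda-\delta(v)\}.$$
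If $c(t)=\Lambda-\delta(v)$, we supply $t$ at $xu$ by naming $v$. Otherwise, if $c(t)=\Lambda-\delta(u)$, we supply it at $xv$ by naming $u$. In the remaining case we supply $t$ at the later of $xu,xv$, by giving the position of the other among the listed edges at $x$. By ($*$) and induction in the reverse order of removal, every triangle is supplied. This part takes $\sum_tc(t)+O(m\log\Lambda)$ bits.

We claim that
\begin{equation}\label{eq:cost}
2c(t)\le\Lambda+\omega(uv)-\omega(xu)-\omega(xv).
\end{equation}
Use $\omega(uv)\ge\Lambda-\delta(u)-\delta(v)$. If both $\omega(xu)$ and $\omega(xv)$ are positive, the right-hand side is at least $2\delta(x)$. If only $\omega(xv)$ is positive, it is at least $\delta(x)+(\Lambda-\delta(u))$, and symmetrically for $\omega(xu)$. If neither is positive, it is at least $(\Lambda-\delta(u))+(\Lambda-\delta(v))$. This proves~\eqref{eq:cost}.

Summing~\eqref{eq:cost} gives $\sum_tc(t)\le m\Lambda/2+\sum_t\omega(e(t))-\frac12\sum_e\omega(e)\deg e$. Every edge is either a seed or the marked edge of exactly one free triangle. Hence, up to $O(m\log\Lambda)$, the length of the description is at most
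$$\frac{m\Lambda}2+\sum_{t\text{ forced}}\omega(e(t))-\frac12\sum_e\omega(e)(\deg e-2)-\sum_{e\in F}\omega(e).$$
By Lemma~\ref{lem:remove} and~\eqref{eq:forest}, this is at most $m\Lambda/2$.\qed

\subsection{Proof of Theorem~\ref{thm:size}(b)}
Assume $\varepsilon<2$, and let $\Delta$ be a representation with at most $m=\lfloor(2-\varepsilon)P/\log_pP\rfloor$ triangles. A triangle with an edge of degree one is zero in every cycle. Delete such triangles as long as possible, and discard the faces lying in no triangle. Then split every vertex into one vertex for each component of its link, which leaves the incidence matrix unchanged.

The result is closed and has connected links. The code is determined by it, once we assign to each coordinate a triangle or the value zero. By Proposition~\ref{prop:count}, the number of codes obtained is at most
$$(m+1)^{n+1}\,2^{(m/2)\log m+O(m\log\log m)}=p^{(1-\varepsilon/2+o(1))P}.$$
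Here we used $\log m\sim\log P$ and $n\log n=o(P)$. There are at least $p^P$ codes of length $n$ and dimension $k$, which proves (b).

For the last assertion of the theorem, use $P\le n^2/4$ in (a) and $k=\lfloor n/2\rfloor$ in (b). The codes of dimension $0$ and $n$ are represented by $n$ disjoint triangles and $n$ disjoint octahedra, respectively.\qed

\section{Recognition of cycle spaces}
By Theorem~\ref{thm:rep}, it is enough to show that $\kappa(\C)$ is hard to approximate. We use a theorem of Petrank~\cite{petrank}; see also~\cite{gs}. It states that for some $\gamma>0$ it is NP-hard to distinguish $3$-colourable graphs from graphs in which every $3$-colouring leaves at least a fraction $\gamma$ of the edges monochromatic. We call the latter graphs \dfn{far}. We amplify the gap by a product construction, a standard device for problems on codes~\cite{abss}.

\begin{prop}\label{prop:gap}
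Fix a prime $p$ and $A>0$. From a graph $G=(V,E)$ with $E\neq\emptyset$, one can compute in polynomial time a code $\C$ over $GF(p)$ and a polynomially bounded positive integer $s$ with the following properties. If $G$ is $3$-colourable, then $\kappa(\C)\le ps$. If $G$ is far, then $\kappa(\C)>As$.
\end{prop}
\begin{proof}
Step 1. Let $\Omega$ be the set of the $6|E|$ pairs $(e,\chi)$, where $\chi$ is a proper $3$-colouring of the two ends of the edge $e$. Let $X\subseteq GF(p)^\Omega$ be the space of vectors $y$ satisfying two conditions:
\begin{itemize}
\item the sum $\lambda(y)=\sum_\chi y_{e,\chi}$ does not depend on $e$;
\item for every vertex $v$ and colour $i$, the sum $\sum_{\chi(v)=i}y_{e,\chi}$ is the same for all edges $e$ at $v$.
\end{itemize}
The functional $\lambda$ is non-zero on $X$. Indeed, orient the edges. Putting ones on the colourings $12,21$ of every edge gives $\lambda=2$, and putting ones on $12,23,31$ gives $\lambda=3$.

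A proper colouring of $G$ and its images under permutations of the colours give six vectors of $X$ with disjoint supports and $\lambda=1$.

Suppose instead that $G$ is far and $\lambda(y)\ne0$. Every edge then has a non-zero entry. By the second condition, the edges with exactly one non-zero entry prescribe consistent colours to their ends, and they are properly coloured. So at least $\gamma|E|$ edges have two or more non-zero entries, and $w(y)\ge(1+\gamma)|E|$.

Step 2. Fix $h$ with $(1+\gamma)^h>4A$. Put $X_h=X^{\otimes h}$, $\lambda_h=\lambda^{\otimes h}$, $s=|\Omega|^h$ and $b=6^h$. If $G$ is $3$-colourable, tensor products give $y_0,\dots,y_{b-1}\in X_h$ with disjoint supports and $\lambda_h=1$.

If $G$ is far, then $\lambda_h(y)\ne0$ implies
$$w(y)\ge\bigl((1+\gamma)|E|\bigr)^h>4As/b.$$
To see this, view $y$ as a matrix whose rows are indexed by $\Omega$ and lie in $X_{h-1}$. Applying $\lambda_{h-1}$ to the rows gives a vector of $X$ with $\lambda\ne0$. So at least $(1+\gamma)|E|$ rows have $\lambda_{h-1}\ne0$, and we use induction.

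Step 3. Put $T=bs$. Choose a power $q$ of $p$ with $2T\le q<2pT$, and let $\ell=q^2$. Let $U\subseteq GF(p)^\ell$ consist of the words $(\Tr(\beta f(\alpha)))_{\alpha,\beta\in GF(q)}$, where $f$ is a polynomial over $GF(p)$ of degree less than $T$. A non-zero $f$ is non-zero for at least half of the $\alpha$. For each of these, the trace is non-zero for at least half of the $\beta$. So $U$ has dimension $T$, and its non-zero words have weight at least $\ell/4$. Define
$$\mathcal D=\{(y^1,\dots,y^\ell)\in X_h^\ell:(\lambda_h(y^1),\dots,\lambda_h(y^\ell))\in U\},\qquad\C=\mathcal D^\perp.$$
These codes have length $\ell s$ and are computable in polynomial time.

Let $G$ be $3$-colourable, and let $u_1,\dots,u_T$ be a basis of $U$. Then $\mathcal D$ is spanned by a basis of $X_h\cap\ker\lambda_h$ in each of the $\ell$ positions, together with the vectors $u_j\otimes y_{j\bmod b}$. Each coordinate is non-zero in at most $s+T/b=2s$ of these generators. Lifting their entries to integers of absolute value at most $p/2$ gives $\kappa(\C)\le ps$.

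Let $G$ be far, and let $\C=\ker H$. The rows of $H$ span $\mathcal D$ modulo $p$. Since $\lambda_h\ne0$, the map $\mathcal D\to U$ is onto, so at least $T$ rows have a non-zero image. Each of them has weight greater than $(\ell/4)(4As/b)$. Thus $H$ has more than $\ell s\cdot As$ non-zero entries, and some column has norm greater than $As$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
A non-zero cycle of a $d$-dimensional complex has weight at least $d+2$. Indeed, each facet of a simplex in its support lies in a further simplex of the support, and these further simplices are distinct. So a complex with a non-zero cycle space of length $n$ has $d\le n-2$, and its list of $d$-simplices is a certificate of polynomial size. The zero code is the cycle space of disjoint triangles. Hence both problems are in NP.

Apply Proposition~\ref{prop:gap} with $A=2800p$, and put $N=200ps$. Let $\mathcal O$ be the cycle space of the boundary of the octahedron, which is spanned by a vector of weight eight. Consider the code $\C^{[N]}\oplus\mathcal O$, which has polynomial length.

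If $G$ is $3$-colourable, this code is the cycle space of a triangular configuration, by Theorem~\ref{thm:rep}(a). Conversely, suppose that it is the cycle space of a complex of any dimension $d$. The word of weight eight forces $d\le6$. Deleting the eight $d$-simplices belonging to $\mathcal O$ leaves a complex with cycle space $\C^{[N]}$. By Theorem~\ref{thm:rep}(b), $\kappa(\C)\le14N=As$, so $G$ is not far. Both problems are therefore NP-hard.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abss} S.~Arora, L.~Babai, J.~Stern, Z.~Sweedyk, The hardness of approximate optima in lattices, codes, and systems of linear equations, J. Comput. System Sci. 54 (1997) 317--331.
\bibitem{cordovil} R.~Cordovil, On Reid's 3-simplicial matroid theorem, Combinatorica 2 (1982) 135--141.
\bibitem{dkpz} M.~Ding, R.~Kyng, M.~Probst Gutenberg, P.~Zhang, Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets, arXiv:2202.05011.
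\bibitem{dgk} D.~Dotterrer, L.~Guth, M.~Kahle, 2-complexes with large 2-girth, arXiv:1509.03871.
\bibitem{gl} A.~Galluccio, M.~Loebl, On the theory of Pfaffian orientations. I. Perfect matchings and permanents, Electron. J. Combin. 6 (1999) R6.
\bibitem{gs} V.~Guruswami, A.~K.~Sinop, Improved inapproximability results for maximum $k$-colorable subgraph, arXiv:0910.2271.
\bibitem{lupanov} O.~B.~Lupanov, On rectifier and switching-and-rectifier circuits, Dokl. Akad. Nauk SSSR 111 (1956) 1171--1174.
\bibitem{nechiporuk} E.~I.~Nechiporuk, Rectifier networks, Dokl. Akad. Nauk SSSR 148 (1963) 50--53.
\bibitem{petrank} E.~Petrank, The hardness of approximation: gap location, Comput. Complexity 4 (1994) 133--157.
\bibitem{pippenger} N.~Pippenger, The minimum number of edges in graphs with prescribed paths, Math. Systems Theory 12 (1979) 325--346.
\bibitem{rytir2} P.~Rytíř, Geometric representations of binary codes and computation of weight enumerators, Adv. in Appl. Math. 45 (2010) 290--301.
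\bibitem{rytir} P.~Rytíř, Geometric representations of linear codes, arXiv:1008.2937.
\bibitem{rytir3} P.~Rytíř, Geometric representations of binary codes embeddable in three dimensions, arXiv:1212.1056.
\bibitem{todd} M.~J.~Todd, Characterizing binary simplicial matroids, Discrete Math. 16 (1976) 61--70.
\bibitem{tutte} W.~T.~Tutte, An algorithm for determining whether a given binary matroid is graphic, Proc. Amer. Math. Soc. 11 (1960) 905--917.
\end{thebibliography}
\end{document}
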